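\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fA}{\mathfrak A}
\newcommand{\RM}{\mathscr M}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\quot}{/\!\!/}
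\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Complexity one Hamiltonian manifolds]{Classification of the complexity one Hamiltonian manifolds that are not tall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a compact connected Lie group. A Hamiltonian $K$-manifold has complexity one if its general reduced space is a surface, and it is tall if all its reduced spaces are surfaces. Karshon and Tolman classified the tall ones when $K$ is a torus. We classify the compact ones that are not tall, for every $K$. The main tool is a theorem on their algebraic local models: the curve of Borel invariants of a smooth affine variety of complexity one without invariants has at most three marked points, and the M\"obius transformations fixing these points lift to the variety. As an application, we show that for nonabelian $K$ a complexity one manifold need not be determined by its tall part.
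\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

A basic invariant of a Hamiltonian manifold $M$ for a compact connected Lie group $K$ is its \textbf{complexity}, which is half the dimension of its general reduced space. In complexity zero, the compact manifolds are classified by their momentum polytope and a lattice. This is due to Delzant \cite{De} for tori and to Knop \cite{Kn2} in general. Knop's proof rests on Losev's theorem \cite{Lo} that a smooth affine spherical variety is determined by its weight monoid. The monoids that occur were characterized by Pezzini and Van Steirteghem \cite{PVS}.

Complexity one is the only other case in which a classification can be expected, since complexity two includes all symplectic four-manifolds. Karshon \cite{Ka} treated circle actions in dimension four, and Chiang \cite{Ch} treated $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$ in dimension six. In arbitrary dimension, Karshon and Tolman \cite{KT1,KT2,KT3} classified the torus actions that are \textbf{tall}, which means that no reduced space is a point. As they observe, many natural examples are not tall; see \cite{Liu} for recent work on such torus actions. For nonabelian groups, every projective variety of complexity one with an open orbit and an invariant Lagrangian orbit is an example.

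In this paper we classify the compact complexity one manifolds that are not tall, for every $K$ and in every dimension (Theorem~\ref{thm:main}). A more general statement, which includes a local criterion for existence, is Theorem~\ref{thm:general}.

We now describe the invariants. Let $G=K^c$ be the complexification of $K$. Fix a Borel subgroup $B=TU$, with set of simple roots $S$ and Weyl chamber $\mathfrak t^+$. Let $\Phi\colon M\to\mathfrak k^*$ be the momentum map, $\psi\colon M\to\mathfrak k^*/K=\mathfrak t^+$ the induced map, and $\cP=\psi(M)$. For $a\in\cP$ the reduced space is $M(a)=\psi^{-1}(a)/K$.

\begin{definition}
Let $M$ have complexity one, and let $x\in\Phi^{-1}(a)$ have stabilizer $H$ and symplectic slice $V$, which we view as a unitary $H$-module. The \textbf{local model} at $x$ is the smooth affine $K_a^c$-variety $X=K_a^c\times^{H^c}V$. If $X$ has only constant invariants, then $M(a)$ is a point, and we call $a$ and $X$ \textbf{short}. Otherwise $M(a)$ is a surface, and we call $a$ \textbf{tall}. In that case the invariants are generated by one homogeneous polynomial on $V$, and the orbit $Kx$ is \textbf{exceptional} if this polynomial is not linear.
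\end{definition}

By Luna's slice theorem, the short $G$-varieties are the smooth affine $G$-varieties $X$ such that $\C[X]^G=\C$ and $\C(X)^B$ is the function field of a curve $C$. Since $X$ is unirational, $C\cong\PP^1$. Let $z\colon X\dashrightarrow C$ be the quotient map, and let $E_0(X)\subset C$ be the set of critical values of $z$ on its domain of definition.

\begin{definition}
Let $X$ be short. If the connected group $\Aut^G(X)^\circ$ acts nontrivially on $C$, we let $E(X)$ be its set of fixed points. Otherwise we put $E(X)=E_0(X)$. The elements of $E(X)$ are the \textbf{marked points} of $X$.
\end{definition}

\begin{theorem}\label{thm:three}
Let $X$ be a short $G$-variety.
\begin{enumerate}[(a)]
\item For $c\in E_0(X)$, let $d_c\ge2$ be the largest multiplicity of a point of the divisor $z^{-1}(c)$. Then $\sum_c(1-1/d_c)<2$.
\item The set $E(X)$ contains $E_0(X)$ and has at most three elements. It equals $E_0(X)$ if $G$ has no factor of type $\mathsf G_2$.
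\item Every automorphism of $C$ that fixes $E(X)$ pointwise is induced by a $G$-automorphism of $X$.
\end{enumerate}
\end{theorem}

In particular, either $X$ has exactly three marked points, or $X$ is spherical for $G\times\Gm$. The proof is given in Section~\ref{sec:three}.

\begin{example}
If $F\subset\SL(2)$ is finite and not cyclic, then $\SL(2)/F$ has three marked points, and the $d_c$ form the Platonic triple of $F$. The variety $\SL(2)\times^T\C$, where $T$ acts on $\C$ by a root, has one marked point, although none of the nearby orbits is exceptional.
\end{example}

In Section~\ref{sec:painting} we replace each short point of $M/K$ by the curve $C$ of its local model. The result is an oriented surface bundle $Q\to\cP$. If $M$ is not tall, its fibers are spheres.

\begin{definition}
The \textbf{skeleton} of $M$ is the subspace $\cS\subset Q$ formed by the exceptional orbits and the marked points, with its projection $\pi\colon\cS\to\cP$ and the following labels. Each exceptional orbit is labelled by its local model. Each short $a\in\cP$ is labelled by its local model $X$ and the bijection $\pi^{-1}(a)\cong E(X)$, up to isomorphism. An \textbf{isomorphism} of skeleta is a homeomorphism over $\cP$ that preserves the labels.

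A \textbf{painting} of $\cS$ is a continuous map $\cS\to\PP^1$ that is injective on each fiber of $\pi$. Two paintings are \textbf{equivalent} if they become homotopic through paintings after an isomorphism of skeleta. The painting of $M$ is the equivalence class obtained from an oriented trivialization $Q\cong\cP\times\PP^1$.
\end{definition}

Here is our main result. It is proved in Section~\ref{sec:class}.

\begin{theorem}\label{thm:main}
Let $K$ be a compact connected Lie group, and let $M$ and $M'$ be compact connected Hamiltonian $K$-manifolds of complexity one that are not tall.
\begin{enumerate}[(a)]
\item $M$ and $M'$ are isomorphic if and only if they have the same momentum polytope and equivalent paintings.
\item Every painting of the skeleton of $M$ is the painting of such a manifold.
\end{enumerate}
\end{theorem}

Karshon and Tolman expected a complexity one torus action to be determined by its \textbf{tall part}, that is, by the preimage of the set of tall points \cite[\S1]{KT2}. As an application of Theorem~\ref{thm:main}, we show in Section~\ref{sec:example} that the nonabelian analogue is false.

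\begin{theorem}\label{thm:example}
Let $K=\mathrm{SU}(2)\times\mathrm U(1)^2$. There are infinitely many pairwise non-isomorphic compact Hamiltonian $K$-manifolds of dimension $10$ and complexity one that have the same momentum polytope, isomorphic skeleta and isomorphic tall parts.
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item Skeleta and paintings were introduced by Karshon and Tolman for tall torus actions. The use of Moser's method in Lemma~\ref{lem:moser} is also theirs. The way root data enter our gluing argument is modelled on \cite{Kn2}.
\item Algebraic varieties of complexity one were described by Timashev; see \cite{Ti}. Platonic triples are known to govern their log terminal singularities \cite{ABHW,Ve}. That condition puts no bound on the number of reduced singular fibers, whereas Theorem~\ref{thm:three} does.
\item We use the local models as labels and do not list them. Tall manifolds whose reduced spaces have positive genus are not considered here.
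\end{enumerate}
\end{remark}

\section{Root monoids and localization}\label{sec:roots}

In this section $X$ is a smooth affine $G$-variety of complexity one. We put $R=\C[X]^U$ and $Y=\Spec R$. Let $\Lambda$ be the lattice generated by the weights of $R$, let $A$ be the compact torus with character group $\Lambda$, and let $S^p$ be the set of simple roots orthogonal to $\Lambda$. The weights of $R$ span the \textbf{weight cone}. For $\alpha\in S$ we write $P_\alpha\supset B$ for the minimal parabolic subgroup. We let $S_1$ be the set of $\alpha$ for which $P_\alpha$ fixes every element of $\C(X)^B=\C(C)$.

\subsection{Cocycles}
The multiplication of $\C[X]=\bigoplus_\lambda R_\lambda\otimes V(\lambda)$ is a sum $\sum_{\tau\in\N S}m_\tau$, where $m_\tau$ maps the isotypic components of types $\lambda,\mu$ to that of type $\lambda+\mu-\tau$. The $\tau$ with $m_\tau\ne0$ generate the \textbf{root monoid} $\RM$. By \cite[Theorem 1.3]{Kn1}, the cone spanned by $\RM$ is simplicial. For $\alpha\in S$, the component $m_\alpha$ is equivalent to the biderivation
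\begin{equation}\label{eq:bracket}
\{r,r'\}_\alpha=\la\alpha^\vee,\lambda\ra\, r\,(e_{-\alpha}r')-\la\alpha^\vee,\mu\ra\, r'\,(e_{-\alpha}r)\qquad(r\in R_\lambda,\ r'\in R_\mu)
\end{equation}
of $R$, because $V(\lambda+\mu-\alpha)$ occurs at most once in $V(\lambda)\otimes V(\mu)$.

A \textbf{cocycle of degree} $\tau\ne0$ is a $G$-equivariant symmetric bilinear map $m'$ that lowers highest weights by $\tau$ and makes $m_0+\varepsilon m'$ associative over $\C[\varepsilon]/(\varepsilon^2)$. If $\tau$ is indecomposable in $\RM$, then $m_\tau$ is a nonzero cocycle.

For spherical varieties, cocycles are tangent vectors to the moduli scheme of Alexeev and Brion \cite{AB}. They were determined in \cite{BVS} for free monoids and in \cite{ACF} for normal ones. We need the following part of the answer.

\begin{theorem}[{\cite[\S3]{ACF}}]\label{thm:ACF}
Let $\Gamma$ be a finitely generated normal monoid of dominant weights, and let $S^p$ be the set of simple roots orthogonal to $\Gamma$. The cocycles of degree $\tau$ on $\bigoplus_{\lambda\in\Gamma}V(\lambda)$ form a space of dimension at most one. If it is nonzero, then $\tau\in\Z\Gamma$, and one of the following holds, in Bourbaki's numbering of $\supp\tau$.
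\begin{enumerate}[(i)]
\item $\tau=\alpha\in S$, and $\alpha^\vee$ is the sum of two distinct elements of the dual cone of $\Gamma$ with value $1$ on $\alpha$; or $\tau=2\alpha$, and $\alpha^\vee$ is even on $\Gamma$.
\item $\tau=\alpha+\alpha'$ for orthogonal simple roots whose coroots agree on $\Gamma$.
\item $\tau=\alpha_1+\dots+\alpha_n$ with $n\ge2$, the support is of type $\mathsf A_n$, $\mathsf B_n$ or $\mathsf G_2$, and $\supp\tau\setminus S^p=\{\alpha_1,\alpha_n\}$.
\item $\tau=\alpha_1+2(\alpha_2+\dots+\alpha_{n-1})+\alpha_n$ with $n\ge3$, the support is of type $\mathsf C_n$, and $\supp\tau\setminus S^p\subset\{\alpha_1,\alpha_2\}$.
\item $\supp\tau\setminus S^p$ is a single root. The type of the support and this root are $(\mathsf A_3,\alpha_2)$, $(\mathsf B_n,\alpha_1)$ with $n\ge2$, $(\mathsf B_3,\alpha_3)$, $(\mathsf D_n,\alpha_1)$ with $n\ge4$, $(\mathsf F_4,\alpha_4)$ or $(\mathsf G_2,\alpha_1)$.
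\end{enumerate}
Moreover, if $\tau\notin S$, then every extremal ray of the dual cone of $\Gamma$ that is positive on $\tau$ is spanned by a simple coroot.
\end{theorem}

We return to $X$.

\begin{lemma}\label{lem:cocycle}
Let $m'$ be a nonzero cocycle on $\C[X]$ whose degree $\tau$ is not a multiple of a simple root. Then $\tau$ is of one of the types (ii)--(v) for the monoid $\Lambda_+$ of dominant elements of $\Lambda$. Moreover, there is $\beta\in S_1$ such that $\la\beta^\vee,\tau\ra>0$ and $\beta^\vee$ defines a facet of the weight cone.
\end{lemma}

\begin{proof}
Let $Z\to G/P$ be the principal $A^c$-bundle over a flag variety with $\C[Z]=\bigoplus_{\lambda\in\Lambda_+}V(\lambda)$. The variety $\Spec(\C[X],m_0)$ contains an open subset $Z\times C'$, with $C'$ affine and open in $C$. Restrict the first order deformation $m_0+\varepsilon m'$ to this subset. The obstruction to lifting functions is a $G$-equivariant map $\C[Z\times C']\to H^1(Z\times C',\cO)$ that lowers the $\Lambda$-degree by $\tau$. By Bott's theorem, $V(\lambda)$ occurs in degree $\mu$ of $H^1(Z,\cO)$ only if $\lambda-\mu$ is a multiple of a simple root. So the obstruction vanishes, and $m'$ extends to a cocycle on $\C[Z\times C']$.

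By equivariance this cocycle vanishes when one argument is invariant, so it is $\C[C']$-bilinear. Theorem~\ref{thm:ACF} now gives the first assertion, and shows that $m'=\phi\,m''$ with $\phi\in\C[C']$ and $m''$ a cocycle on $\C[Z]$. Hence there is a nonzero $f\in\C(Y)$ of weight $-\tau$ such that $fR_\lambda R_\mu\subset R$ whenever $m''$ is nonzero on $V(\lambda)\otimes V(\mu)$.

We claim that $m''$ is nonzero on $\bigoplus_nV(n\lambda)$ if $\lambda\in\Lambda_+$ is ample on $G/P$. Otherwise the map $Z\to G/P$ would extend to the deformation of $Z$ given by $m''$. The class of this deformation would then come from the relative tangent bundle, which is trivial. But $H^1(Z,\cO)^G$ vanishes in degree $-\tau$. So the deformation would be trivial, and $m''=0$.

Since $-\tau$ is not dominant, $f$ has a pole along a $T$-stable prime divisor $D$ of the normal variety $Y$. By the claim, no weight of $\C[D]$ is ample. So some $\beta\in S\setminus S^p$ is orthogonal to all of them. The ideal of $D$ then contains, and hence equals, the prime ideal $\bigoplus_{\la\beta^\vee,\lambda\ra>0}R_\lambda$. Thus the valuation of $D$ is a positive multiple of $\beta^\vee$, and $\la\beta^\vee,\tau\ra>0$.

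Finally, $\C[D]=\bigoplus_{\la\beta^\vee,\lambda\ra=0}R_\lambda$ has dimension $\operatorname{rk}\Lambda$. So its weights span a hyperplane, and some ratio of two of its elements of equal weight is nonconstant. This ratio is $P_\beta$-invariant, and $\C(C)$ is algebraic over it. Therefore $\beta\in S_1$.
\end{proof}

\begin{proposition}\label{prop:extremal}
If the degree $\tau$ of a nonzero cocycle on $\C[X]$ lies in the cone spanned by $\RM$, then it lies on an extremal ray of this cone.
\end{proposition}

\begin{proof}
Suppose not. Then $\tau$ is a positive combination of indecomposable elements $\sigma\in\RM$, none of them proportional to $\tau$. By Lemma~\ref{lem:cocycle}, $\tau$ is of one of the types (ii)--(v), and so is each $\sigma$ that is not a multiple of a simple root.

In types (ii) and (v), all elements of $\Lambda$ with support in $\supp\tau$ are proportional, which is a contradiction. Next, the support of an element of $\Lambda\cap\N S$ contains every root of $S^p$ adjacent to it. So in type (iii) with $n\ge3$ some $\sigma$ involves $\alpha_1,\dots,\alpha_{n-1}$, and in type (iv) some $\sigma$ involves $\alpha_2,\dots,\alpha_n$. By the list this forces $\sigma=\tau$.

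In the remaining case $\tau$ is the sum of two adjacent simple roots, each of which has a nonzero multiple in $\RM$. One of them is the root $\beta$ of Lemma~\ref{lem:cocycle}, and $\la\beta^\vee,\tau\ra=1$. Let $L$ be the Levi subgroup of $P_\beta$. The $L$-algebra $\C[X]^{P_\beta^u}$ has root monoid $\RM\cap\N\beta\ne0$, and $\C(C)$ consists of $L$-invariants. Specializing at a general point of $C$ and normalizing, we get an affine spherical $L$-variety with the same lattice and weight cone as $X$, and with nonzero root monoid. So one of the alternatives in Theorem~\ref{thm:ACF}(i) holds for $\beta$. The first is impossible because $\beta^\vee$ spans an extremal ray of the dual cone. The second is impossible because $\la\beta^\vee,\tau\ra=1$.
\end{proof}

Thus $\RM$ is generated by its intersections with the extremal rays, which are linearly independent. Consequently $\Z\RM$ has a basis $\Sigma(X)$ with one element on each ray. Put
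\[
\fA(X)=\{t\in A:\sigma(t)=1\text{ for all }\sigma\in\Sigma(X)\}.
\]
This group acts on $X$: an element $t$ acts by $\lambda(t)$ on the isotypic component of type $\lambda$. Its complexification is the group of all $G$-automorphisms that act by scalars on the isotypic components. If $X$ is a local model, these are exactly the $G$-automorphisms that are trivial on $C$. Indeed, such an automorphism acts on $R_\lambda$ by an element of $\C(C)^\times$. This element is constant, because $R_\lambda$ is finite over $\C[X]^G$, whose units are constant.

\subsection{Localization}\label{ss:loc}
Let $X$ be a local model, and let $b$ be a real point of its weight cone. Let $P_b=P_b^uL_b\supset B$ be the parabolic subgroup defined by the simple roots orthogonal to $b$. Let $X^b$ be the set of $x\in X$ such that $b$ lies in the cone spanned by the weights of the $B$-eigenfunctions not vanishing at $x$. It is a union of sets $\{f\ne0\}$, where $f$ is an eigenfunction whose weight has stabilizer $L_b$. By the local structure theorem \cite[\S4]{Ti}, each of these sets is $L_b$-equivariantly the product of $P_b^u$ and a smooth affine variety. We put
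\[
X_b=X^b/P_b^u.
\]

This is a smooth $L_b$-variety with the same $\Lambda$ and $C$ as $X$. It has a good quotient $X_b\quot L_b$, namely the GIT quotient of $Y$ by $T$ at $b$. If $X\quot G=\mathbb A^1$, this quotient is $\mathbb A^1$. If $X$ is short, it is either $C$ or a point, and in the second case $X_b$ is a short $L_b$-variety. The variety $X_b$ is constant on the relatively open cones of a finite fan. For $b'$ near $b$ we have $X^{b'}\subset X^b$, and $(X_b)_{b'}=X_{b'}$ when $X_b$ is short.

\begin{corollary}\label{cor:localroots}
Let $X'$ be the homogeneous vector bundle given by Luna's slice theorem at a closed orbit of $X_b$. Then $\Sigma(X')=\{\sigma\in\Sigma(X):\supp\sigma\perp b\}$.
\end{corollary}

\begin{proof}
The root monoid of the $L_b$-algebra $\C[X]^{P_b^u}$ consists of the $\tau\in\RM$ with $\supp\tau\perp b$. It is unchanged by inverting a semi-invariant, and by \'etale base change over the quotient. So this face of $\RM$ is the root monoid of $X'$. Now apply Proposition~\ref{prop:extremal}.
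\end{proof}

\section{The marked points of a short variety}\label{sec:three}

In this section $X=G\times^HV$ is short, with $H$ complex reductive.

\subsection{The Platonic inequality}
The second half of the following proof adapts the usual argument that a nilpotent cone is isotropic; compare \cite{Gi}.

\begin{proof}[Proof of Theorem~\ref{thm:three}(a)]
The map $z$ takes every value $c$. Otherwise $1/(z-c)$ would be a regular $B$-invariant function, hence $G$-invariant and constant.

Let $F\in\C[T^*X]^G$ have degree $n$ along the fibers. The function $F(dz)$ is $B$-invariant, so it equals $\phi(z)$ for a rational function $\phi$. Then $s_F=\phi(z)\partial_z^n$ is a regular section of $T_C^{\otimes n}$. At a point where $z-c$ vanishes to order $d_c$, the function $F(dz)$ vanishes to order at least $n(d_c-1)$. So $s_F$ vanishes at $c$ to order at least $n(1-1/d_c)$.

Suppose that $\sum_c(1-1/d_c)\ge2$. Then the $s_F$ of any given degree are proportional. So there is an irreducible curve $\Delta\subset T^*C$, dominating $C$ and different from the zero section, on which all the $s_F$ are constant. Let $\mathcal Z\subset T^*X$ be the set of pullbacks of covectors of $\Delta$ at the points where $z$ is smooth. It is $B$-stable and lies in one fiber of $T^*X\to T^*X\quot G$. Let $O$ be the closed orbit in this fiber. The moment map $\mu\colon T^*X\to\mathfrak g^*\cong\mathfrak g$ sends $\mathcal Z$ into $\mathfrak u$.

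By the Hilbert--Mumford criterion, every point of $\mathcal Z$ has a limit in $O$ under some one-parameter subgroup $\lambda$. Conjugating $\lambda$ within its own parabolic subgroup, we may assume that it lies in $B$. Moving the point by $B$, which does not change $z$, we may assume that $\lambda$ lies in $T$. There are only countably many such $\lambda$. So for one of them there is a smooth curve $\gamma\subset\mathcal Z$, on which $z$ is not constant, all of whose points have their limit in $O$. Let $\ell\colon\gamma\to O\cap\mu^{-1}(\mathfrak u)$ be the limit map.

The Liouville form $\theta$ of $T^*X$ is nonzero on $\gamma$, because that of $T^*C$ is nonzero on $\Delta$. As $\theta$ is invariant, $\theta|_\gamma=\ell^*\theta$. We show that $\ell^*\theta=0$, which is a contradiction.

Let $\xi\cdot\eta$, with $\xi\in\mathfrak g$, be tangent to $\ell(\gamma)$ at a general point $\eta$, and put $e=\mu(\eta)$. Then $\theta(\xi\cdot\eta)=\la e,\xi\ra$. Write $e=[h,e]$. The vectors $[h,e]$ and $[\xi,e]$ are tangent to the cone over $\mu(\ell(\gamma))$. This cone lies in $Ge\cap\mathfrak u$, which is isotropic in $Ge$ by \cite[Theorem 3.3.7]{CG}. Hence $0=\la e,[h,\xi]\ra=-\la e,\xi\ra$.
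\end{proof}

\subsection{Lifting automorphisms}
One situation needs separate treatment. We say that $X$ is \textbf{of type $\mathsf G$} if $G$ has a simple factor $G_2$ of type $\mathsf G_2$ that does not fix $z$ and whose general orbits have dimension $9$.

\begin{lemma}\label{lem:G2}
A factor $G_2$ of $G$ has general orbits of dimension $9$ if and only if $(H\cap G_2)^\circ=\SL(3)$ and the nontrivial part of the $\SL(3)$-module $V$ has dimension $3$. If $X$ is of type $\mathsf G$, then some $\Gm\subset\Aut^G(X)$ acts nontrivially on $C$.
\end{lemma}

\begin{proof}
The $G_2$-orbit of the base point is closed, and its slice is the sum of $V$ and a trivial module. So the condition is that the general stabilizer of $H\cap G_2$ on $V$ has dimension $5$. The connected reductive subgroups of $G_2$ of dimension at least $5$ are $\mathrm{SO}(4)$, $\SL(3)$ and $G_2$. Their general orbits on $V$ would have dimension $1$, $3$ and $9$, respectively. The first group has no linear orbit of dimension $1$. The general orbits of the third have dimension $0$, $6$ or at least $11$. For $\SL(3)$, dimension $3$ occurs exactly in the stated case.

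Now let $\Gm$ act by scalars on the $3$-dimensional summand. The general stabilizer of $B\cap G_2$ on $G_2/\SL(3)$ is a Borel subgroup of $\SL(2)\subset\SL(3)$. Together with the scalars it has an open orbit on $\C^3$. So $(B\cap G_2)\times\Gm$ has an open orbit in the general $G_2$-orbit of $X$. If $\Gm$ fixed $z$, then so would $G_2$.
\end{proof}

\begin{proposition}\label{prop:lift}
Suppose that $X$ is not of type $\mathsf G$ and that $E_0(X)\subset\{0,\infty\}$. Then the maps $z\mapsto tz$ are induced by elements of $\Aut^G(X)^\circ$.
\end{proposition}

\begin{proof}
We may assume that $(G,G)$ is simply connected. Choose a homomorphism from $H$ to a torus $T'$ that is surjective on character groups. Then $(G\times T')\times^HV$ is a factorial short variety, and it is a principal $T'$-bundle over $X$. It has the same $C$ and $E_0$ as $X$. It is not of type $\mathsf G$, by Lemma~\ref{lem:G2}, and its automorphisms descend to $X$. So we may assume that $X$ is factorial.

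\underline{Step 1:} $R$ is a monoid algebra. Write $z=f_1/f_0$ with coprime $f_0,f_1\in R_b$. Then $S_1$ is the set of simple roots of $L_b$. The map
\[
z\colon\{f_0\ne0\}/P_b^u\to\mathbb A^1
\]
is the quotient map of a smooth affine $L_b$-variety. Its fibers are connected, and over $\Gm$ they are smooth. So $f_1-cf_0$ is prime for $c\ne0$. By Luna's slice theorem, the fibers over $\Gm$ are also isomorphic to each other.

Let $t_1,t_2,\dots$ be the other prime $B$-eigenfunctions, up to units. Together with the units they generate $R$. A Laurent monomial of weight zero in these generators is a constant times a power of $z$. So, modulo constants, they generate a lattice $\tilde\Lambda$ with $\tilde\Lambda/\Z z=\Lambda$. Its rank is $\dim Y$. Hence $R=\C[\tilde\Gamma]$, where $\tilde\Gamma\subset\tilde\Lambda$ is the monoid on which the exponents $\delta_i$ of the $t_i$ are nonnegative.

The multiplication now splits into components $m_{\tilde\tau}$ with $\tilde\tau\in\tilde\Lambda$. Let $\tilde\RM$ be the monoid generated by their degrees, and write $\tau$ for the image of $\tilde\tau$ in $\Lambda$. It suffices to show that $z$ is not in the rational span of $\tilde\RM$. Indeed, a linear form that vanishes on $\tilde\RM$ but not on $z$ defines the required grading of $\C[X]$.

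If $\tilde\tau\in\tilde\RM$ is indecomposable, then $m_{\tilde\tau}$ is a nonzero cocycle. So $\tau$ is extremal, by Proposition~\ref{prop:extremal}. Since the extremal rays are independent, it suffices to show that the indecomposable $\tilde\tau$ over any one ray are proportional.

\underline{Step 2:} rays with support in $S_1$. The components $m_\tau$ with $\supp\tau\subset S_1$ give the multiplication $\sum m_\tau(c)$ on the fiber over $c\in\Gm$ in Step~1. They are Laurent polynomials in $c$. These fibers are isomorphic spherical varieties, so $m_\tau(c)=\tau(a_c)\,m_\tau(1)$ for some $a_c\in A^c$. If $m_\tau\ne0$, then $\tau(a_c)$ is a Laurent polynomial without zeros, so it equals $c^{k(\tau)}$. The exponent $k(\tau)$ is additive in $\tau$. Thus $\tilde\tau$ is a linear function of $\tau$.

\underline{Step 3:} for $\alpha\in S\setminus S_1$, the component $m_\alpha$ is nonzero and $\tilde\Lambda$-homogeneous. The group $P_\alpha$ has an open orbit $X^\circ$ in $X$. The $B$-orbits in $X^\circ$ correspond to the orbits of a finite group on $B\backslash P_\alpha\cong\PP^1$. So they are the fibers of $z\colon X^\circ\to C$. A $B$-stable prime divisor that is not $P_\alpha$-stable meets $X^\circ$. Hence exactly two of our generators are not $P_\alpha$-semi-invariant: a factor $t_i$ of $f_0$ and a factor $t_j$ of $f_1$. In particular, $\alpha^\vee$ is a positive combination of $\delta_i$ and $\delta_j$, and the bracket \eqref{eq:bracket} is determined by $\{t_i,t_j\}_\alpha$.

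This element divides $\{f_0,f_1\}_\alpha=\la\alpha^\vee,b\ra f_0^2\,e_{-\alpha}z$. On $X^\circ$ the tangent spaces are spanned by $\mathfrak b$ and $e_{-\alpha}$, so $e_{-\alpha}z$ has no zero on $X^\circ$ over $\Gm$. Therefore $\{t_i,t_j\}_\alpha$ is a nonzero monomial.

\underline{Step 4:} the remaining rays. Let $\tilde\tau$ be indecomposable, let $\alpha\in\supp\tau\setminus S_1$, and suppose that $\tau\ne\alpha$. Choose an integral linear form on $\tilde\Lambda$ that vanishes on $\tilde\tau$ but not on $z$. It embeds $\tilde\Gamma$ in the dominant weights of $G\times\Gm$, and it makes $m_{\tilde\tau}$ a cocycle for this group. So Theorem~\ref{thm:ACF} applies.

The forms $\delta_i,\delta_j$ of Step~3 are nonzero on $z$, so they are not multiples of coroots. Hence both are $\le0$ on $\tilde\tau$, and $\la\alpha^\vee,\tau\ra\le0$. If equality holds, then $\delta_i(\tilde\tau)=0$. This determines $\tilde\tau$ as a linear function of $\tau$, as required.

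It remains to exclude $\la\alpha^\vee,\tau\ra<0$. By Step~3 we have $\alpha\in\Lambda$, so $\alpha$ is neither in $S^p$ nor adjacent to it. By the list, $\tau=\alpha_1+\alpha_2$ is then supported on a factor $G_2$, and $\alpha=\alpha_1$ is the short root. No generator of $\RM$ of type (ii) involves this factor, because both its coroots are nonzero on $\tau$. So $\alpha_1$ and $\tau$ span the only extremal rays that involve it. Hence no element of $\RM$ has $G_2$-component $\alpha_2$.

Thus the bracket \eqref{eq:bracket} for $\alpha_2$ vanishes on $\C[X]^{U\cap G_2}$. So $e_{-\alpha_2}$ kills every rational $(B\cap G_2)$-invariant, and $G_2$ has the same rational invariants as its $9$-dimensional subgroup $P_{\alpha_1}\cap G_2$. The general $(B\cap G_2)$-orbits have dimension $8$, because $X$ has rank two as a $G_2$-variety. As $G_2$ does not fix $z$, its general orbits have dimension $9$. So $X$ is of type $\mathsf G$, contrary to assumption.
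\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}(b) and (c)]
The group $\Aut^G(X)^\circ$ fixes $E_0(X)$, and $|E_0(X)|\le3$ by (a). Suppose that $X$ is not of type $\mathsf G$. If $|E_0(X)|\le2$, the pointwise stabilizer of $E_0(X)$ in $\Aut(C)$ is generated by its tori. These lift by Proposition~\ref{prop:lift}, so $E(X)=E_0(X)$ and (c) holds. If $|E_0(X)|=3$, both statements are trivial.

If $X$ is of type $\mathsf G$, then the image of $\Aut^G(X)^\circ$ in $\Aut(C)$ contains a torus, by Lemma~\ref{lem:G2}. So it is a torus, a Borel subgroup or the whole group. In each case it is the pointwise stabilizer of its fixed point set.
\end{proof}

If $X_b$ is not short, we let $E(X_b)$ be the set of critical values of $z$ on $X_b$.

\begin{corollary}\label{cor:monotone}
$E(X_b)\subset E(X)$ for every $b$ in the weight cone.
\end{corollary}

\begin{proof}
The group $\Aut^G(X)^\circ$ acts on $X_b$, so it fixes the finite set $E(X_b)$. This settles the case where it acts nontrivially on $C$. Otherwise $X$ is not of type $\mathsf G$. A factor $G_2$ of $L_b$ is a factor of $G$ that commutes with $P_b^u$, so it has the same general orbits on $X$ and on $X_b$. Hence $X_b$ is not of type $\mathsf G$ either, and both sets are sets of critical values.
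\end{proof}

\section{The painting of a complexity one space}\label{sec:painting}

From now on a \textbf{complexity one space} is a connected Hamiltonian $K$-manifold $M$ of complexity one such that $\psi$ is proper as a map to some convex open subset of $\mathfrak t^+$. Then $\cP$ is convex and locally polyhedral, and the fibers of $\psi$ are connected \cite{LMTW,Sj}. All local models have the same lattice $\Lambda$. Over the relative interior $\cP^\circ$ of $\cP$, all points are tall and the torus $A$ acts effectively on $\Phi^{-1}(\cP^\circ)$. We write $\rho(a)$ for the symplectic area of $M(a)$.

Near $\psi^{-1}(a)$ we have $M=K\times^{K_a}N_a$, where $N_a\subset\Phi^{-1}(\mathfrak k_a^*)$ is the symplectic cross-section. In local arguments we replace $M$ by $N_a$ and assume that $a=0$. A neighborhood of an orbit in $\Phi^{-1}(0)$ is then isomorphic to a neighborhood of $K/H$ in the normal form
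\[
\mathsf X=K\times^H(\mathfrak h^\perp\oplus V),\qquad\Phi[k,\xi,v]=k(\xi+\Phi_V(v)).
\]
It is also isomorphic to a neighborhood of $K/H$ in the local model $X$, equipped with a suitable K\"ahler form; see \cite{Sj} or \cite[\S2]{Kn2}.

\subsection{$\Phi$-diffeomorphisms}
Following \cite{KT1}, a \textbf{$\Phi$-diffeomorphism} is an equivariant diffeomorphism that preserves the orientation and the momentum map. We write $\simeq$ for weak homotopy equivalence. Families of diffeomorphisms are taken to be smooth in their parameters.

Let $\cG$ be the compact group of equivariant automorphisms of the Hermitian vector bundle $K\times^HV$. It acts on $\mathsf X$ and on $X$, and we identify these $\cG$-equivariantly near $K/H$. If $X$ is short, then $\cG$ is a maximal compact subgroup of $\Aut^G(X)$. Otherwise $\cG$ acts on $X\quot G=\mathbb A^1$ through all rotations, with kernel $\fA(X)$.

\begin{lemma}\label{lem:linear}
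The inclusion of $\cG$ in the group of germs of $\Phi$-diffeomorphisms of $(\mathsf X,K/H)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $s_t[k,\xi,v]=[k,t^2\xi,tv]$, and let $g$ be a germ. Write $g[1,\xi,v]=[k',\xi',v']$. Since $g$ preserves $\Phi$, the vector $\xi'$ is the $\mathfrak h^\perp$-component of $k'^{-1}(\xi+\Phi_V(v))$. Hence $s_t^{-1}gs_t$ extends smoothly to $t=0$. The limit has the form $[k,\xi,v]\mapsto[kn^{-1},n\xi,\beta v]$, with $n\in N_K(H)$ and $\beta$ linear.

The map $\beta$ is compatible with $\Phi_V$, so it is symplectic on $\mathfrak hV$. The complement $V^{H^\circ}$ has real dimension at most $2$, and $\beta$ preserves its orientation. So a rescaling on $V^{H^\circ}$ makes $\beta$ symplectic, and the polar decomposition then makes it unitary.
\end{proof}

We will glue local constructions with a theorem of Gromov \cite[\S2.2.1]{Gr}. A sheaf of spaces on a polyhedron is \textbf{flexible} if the restriction maps between its spaces of germs along compact subsets are Serre fibrations. The theorem says that a map of flexible sheaves is a weak equivalence on sections if it is one on stalks. In particular, \emph{a flexible sheaf with contractible stalks has contractible spaces of sections}, also relative to a germ given along a closed subpolyhedron.

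The sheaves below are flexible because a homotopy $g_t$ of germs can be cut off, by replacing $t$ with $t\chi$ for a suitable function $\chi$. For example, if the $g_t$ are $\Phi$-diffeomorphisms and $\chi$ is a smooth invariant function on $\mathfrak k^*$, then $x\mapsto g_{t\chi(\Phi(x))}(x)$ is a $\Phi$-diffeomorphism. Homotopy fibers of maps of flexible sheaves are flexible.

\subsection{K\"ahler cross-sections}
We choose signs so that the momentum image of an affine variety is its weight cone. The next lemma is a local variant of Kirwan's description of partial implosions \cite{Ki}.

\begin{lemma}\label{lem:cross}
Let a $K$-stable open subset of a smooth $G$-variety $X$ carry an invariant K\"ahler form $\omega$ with a momentum map. Then $T_xX=T_xN_b\oplus\mathfrak p_b^ux$ for $x\in N_b$, and $\omega|_{N_b}$ is K\"ahler for the complex structure of $T_xX/\mathfrak p_b^ux$.
\end{lemma}

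\begin{proof}
Let $\mathfrak m$ be the invariant complement of $\mathfrak k_b$ in $\mathfrak k$. The symplectic complement of $T_xN_b$ is $\mathfrak mx\cong\mathfrak m$. Its symplectic form is compatible with the complex structure that $\mathfrak m$ has as the tangent space of the coadjoint orbit $Kb$. In the Hermitian space $T_xX\oplus\overline{\mathfrak m}$, the diagonal copy of $\mathfrak m$ is isotropic, and its symplectic reduction is $T_xN_b$. The reduction of a Hermitian space by an isotropic subspace is again Hermitian, and equals the quotient by the complex span of that subspace. Since $\overline{\mathfrak m}=\mathfrak m^c/\mathfrak p_b^u$, this quotient is $T_xX/\mathfrak p_b^ux$.
\end{proof}

We also use the Kempf--Ness theorem in its shifted form; see \cite{Sj,GJS}. Let $X$ be a smooth affine variety in a unitary module, with an invariant K\"ahler potential that is a multiple of the squared norm at infinity, up to a constant. Then
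\begin{equation}\label{eq:KN}
\Phi^{-1}(b)\subset X^b,\quad\text{and}\quad\Phi^{-1}(b)/K_b\to X_b\quot L_b\text{ is a homeomorphism}.
\end{equation}
Moreover, each $K_b$-orbit in $\Phi^{-1}(b)$ embeds as a \emph{compact form} of a closed orbit of $X_b$, meaning that its stabilizers are maximal compact in those of $L_b$. The same holds for polarized projective varieties, with sections in place of functions.

By Lemma~\ref{lem:cross}, the map $N_b\to X_b$ is therefore an open embedding near $\Phi^{-1}(b)$, and it makes $\omega$ a K\"ahler form. So the local models over $b$ are the slice models of $X_b$. In particular, if $b$ is tall, then the exceptional orbits over $b$ correspond to the critical values of the quotient map of $X_b$.

\begin{lemma}\label{lem:roots}
The set $\Sigma_a=\Sigma(X)$ is the same for all local models $X$ over $a$. For every $\sigma$, the set $\cP_\sigma=\{a:\sigma\in\Sigma_a\}$ is empty or a face of $\cP$. The action of the subgroup $\fA_a=\fA(X)$ of $A$ on $\Phi^{-1}(\cP^\circ)$ extends to an action by automorphisms of $M$ near $\psi^{-1}(a)$.
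\end{lemma}

\begin{proof}
Corollary~\ref{cor:localroots} and the connectedness of $M(a)$ give the first assertion. The corollary also shows that $\cP_\sigma$ is open and closed in the face of $\cP$ orthogonal to $\supp\sigma$.

The $K$-invariant real polynomials on $X$ are sums of Hermitian forms on isotypic components. So $\fA(X)$ preserves every $K$-orbit, and hence every invariant K\"ahler potential. It acts on $\Phi^{-1}(\cP^\circ)$ through $A$, because this set embeds equivariantly in $Y$. By density, the actions on different local models agree on overlaps.
\end{proof}

\subsection{Framings}
Let $a=0$ be short, with local model $X$. A \textbf{chart} at $a$ consists of two things:
\begin{enumerate}[1.]
\item a germ of an invariant K\"ahler form on $X$ along a compact form $Ky$ of the closed orbit, with a momentum map that vanishes on $Ky$;
\item a germ of a $\Phi$-diffeomorphism $\iota\colon(N_a,\Phi^{-1}(a))\to(X,Ky)$.
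\end{enumerate}
Such a K\"ahler form has an invariant potential with a strict minimum along $Ky$. Taking a regularized maximum with a standard potential extends it to $X$, so \eqref{eq:KN} applies. It follows that a chart at $a$ induces a chart $N_b\to X_b$ at every nearby short point $b$. This operation is transitive.

\begin{definition}
A germ of a \textbf{framing} at $a$ is a family of charts $\iota_p$ at $a$, with a common domain, that depends continuously on $p\in\cP$ near $a$. We identify two families if they differ by a continuous family of automorphisms of $X$. A germ at $a$ induces germs at the nearby short points, so these germs form a sheaf on the short locus. A framing of $M$ is a section of this sheaf.
\end{definition}

\begin{lemma}\label{lem:framing}
The space of framings is contractible, and so is the space of germs at each point.
\end{lemma}

\begin{proof}
By Gromov's theorem it suffices to treat germs. The dependence on $p$ can be contracted radially. So we must show that the orbit maps of the free action of $\Aut^G(X)$ on the space of charts are weak equivalences.

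The compact forms $Ky$ are parametrized by the symmetric space of $N_G(H^c)/H^c$. For each of them, the germs of K\"ahler forms constitute a convex set. So the K\"ahler data form a contractible space. By Moser's argument with parameters, the space of charts fibers over it. By Lemma~\ref{lem:linear}, the fiber is equivalent to $\cG\simeq\Aut^G(X)$.
\end{proof}

Given a framing $J$, we construct a surface bundle $Q_J\to\cP$. Over the tall locus it is $M/K$. Near an orbit with local model $X$ and generating invariant $f$, the map $(\psi,f)$ is proper, and it is injective on orbits by \eqref{eq:KN}. So it identifies $M/K$ locally with $\cP\times\C$. The exceptional orbits correspond to a finite union of closed cones in $\cP\times\{0\}$. A proper topological submersion is locally trivial, and the trivialization can be made to extend given product charts near finitely many points of a fiber \cite[Essay II, \S1]{KS}. So $M/K$ is a surface bundle over the tall locus.

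Over a small neighborhood $W$ of a short point we put $Q_J=W\times C$. We glue this to $M/K$ by
\[
x\mapsto\bigl(p,\ z(\iota_p(x))\bigr),\qquad x\in\Phi^{-1}(p),\quad p\in W\text{ tall}.
\]
This map is a homeomorphism onto its image by \eqref{eq:KN}. Over a short $b\in W$ we use the equality of the curves of $X$ and $X_b$. By the definition of a framing, the transition maps near a short point are continuous families of M\"obius transformations.

In this trivialization the skeleton is $\{(p,c):c\in E(X_p)\}$, and it is closed by Corollary~\ref{cor:monotone}. We have shown that near any $a\in\cP$
\begin{equation}\label{eq:cones}
(Q_J,\cS)\cong\Bigl(W\times Q_{J,a},\ \bigcup_{c\in\pi^{-1}(a)}W_c\times\{c\}\Bigr),
\end{equation}
where each $W_c$ is the intersection of $W$ with a finite union of closed cones with apex $a$.

By Lemma~\ref{lem:framing}, the skeleta for different framings are canonically isomorphic. Suppose that the fibers of $Q_J$ are spheres; we then say that $M$ has \textbf{genus zero}. Since $\cP$ is contractible and $\Homeo^+(\PP^1)$ is connected, the painting of $M$ is well defined.

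\section{Classification}\label{sec:class}

In this section we prove the following statement, which contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
\begin{enumerate}[(a)]
\item Let $M$ and $M'$ be complexity one spaces of genus zero with the same $\cP$ and $\Lambda$ and with equivalent paintings. Suppose that there is a short point, or that $\rho=\rho'$. Then $M\cong M'$.
\item Let $\cP\subset\mathfrak t^+$ be a convex polytope, $\Lambda$ a lattice, $\cS\to\cP$ a labelled space and $\rho$ a function on $\cP$. Suppose that over a neighborhood of each point of $\cP$ these are the invariants of a complexity one space of genus zero. Then every painting of $\cS$ is realized by a compact complexity one space with these invariants.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:moser}
Let $M$ and $M'$ have genus zero. Suppose that there is a short point, or that $\rho=\rho'$. Then every $\Phi$-diffeomorphism $g\colon M\to M'$ is isotopic through $\Phi$-diffeomorphisms to an isomorphism.
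\end{lemma}

\begin{proof}
The forms $\omega$ and $g^*\omega'$ have the same momentum map, so their difference is basic. On a symplectic slice $V$ they agree on $\mathfrak hV$. On the complement $V^{H^\circ}$, which has real dimension at most $2$, they define the same orientation. So all their convex combinations are symplectic.

Basic forms compute $H^*(M/K,\R)$. The fibers of $M/K\to\cP$ are spheres and points. By the Leray spectral sequence, $H^2(M/K,\R)$ vanishes if there is a short point, and otherwise it is detected on one fiber. Hence $g^*\omega'-\omega$ has a basic primitive. The corresponding Moser vector field is invariant and tangent to the compact fibers of $\Phi$. Its flow gives the isotopy.
\end{proof}

A $\Phi$-diffeomorphism $g\colon M\to M'$ pulls back a framing $J'$, and it induces a bundle isomorphism $\bar g\colon Q_{g^*J'}\to Q'_{J'}$.

\begin{proposition}\label{prop:strong}
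Let $M$ and $M'$ have genus zero, the same $\cP$ and $\Lambda$, and framings $J$ and $J'$. Let $h\colon Q_J\to Q'_{J'}$ be an isomorphism of oriented bundles that restricts to an isomorphism $i$ of skeleta. Suppose that there is a short point, or that $\rho=\rho'$. Then there is an isomorphism $g\colon M\to M'$ such that $(g^*J',\bar g)$ is homotopic to $(J,h)$ through pairs that induce $i$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the sheaf on $\cP$ of $\Phi$-diffeomorphisms that induce $i$. Let $\mathcal B$ be the sheaf of pairs $(J_1,h_1)$, where $J_1$ is a framing of $M$ and $h_1\colon Q_{J_1}\to Q'_{J'}$ is an isomorphism of oriented bundles that induces $i$. Let $\cF$ be the homotopy fiber of $\mathcal E\to\mathcal B$ over $(J,h)$. By Lemma~\ref{lem:moser}, it suffices to find a section of $\cF$.

Fix $a\in\cP$, and put $E=\pi^{-1}(a)$. Let $\Homeo^+(\PP^1,E)$ be the group of oriented homeomorphisms that fix $E$ pointwise. By Lemma~\ref{lem:framing} and radial contraction in \eqref{eq:cones}, restriction to the fiber over $a$ gives
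\begin{equation}\label{eq:B}
\mathcal B_a\simeq\Homeo^+(\PP^1,E).
\end{equation}
The group $\fA_a$ preserves every framing and acts trivially on $Q_J$; see the proof of Lemma~\ref{lem:roots}. So it acts on $\cF$ near $a$. In the first three steps we show that
\begin{equation}\label{eq:stalk}
\cF_a\ne\emptyset,\text{ and the orbit maps }\fA_a\to\cF_a\text{ are weak equivalences.}
\end{equation}

\underline{Step 1:} short points. Since $i$ preserves the labels, we may identify $M$ and $M'$ near $a$ with the same local model $X$ in such a way that $i$ is the identity. By Lemma~\ref{lem:framing}, we may also take both framings to be the standard one. By Lemma~\ref{lem:linear}, $\mathcal E_a$ is equivalent to the pointwise stabilizer of $E$ in $\cG$, and hence to its pointwise stabilizer in $\Aut^G(X)$.

By Theorem~\ref{thm:three}(c), the latter group maps onto the pointwise stabilizer of $E$ in $\Aut(C)$. The kernel is $\fA_a^c$. Since $|E|\le3$, this group of M\"obius transformations is a deformation retract of $\Homeo^+(\PP^1,E)$, by Kneser's theorem. This proves \eqref{eq:stalk} at short points.

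\underline{Step 2:} tall points. Assume that $a=0$. At an orbit in $M(a)\setminus E$ the local model is $\mathbb A^1\times F$, with $F$ a smooth affine spherical variety. The weight monoid of $F$ is the intersection of $\Lambda$ with the tangent cone of $\cP$ at $a$. By Losev's theorem \cite{Lo}, $F$ is the same for all such orbits of $M$ and of $M'$.

Let $\mathsf F$ be the normal form of $F$. Its slice has no invariants, so the linear maps $\beta$ in the proof of Lemma~\ref{lem:linear} are already unitary. The group $\cG$ of $F$ is $\fA_a$. So the linear identifications of $\mathsf F$ with the transversal normal forms constitute a smooth principal $\fA_a$-bundle $\mathcal R\to M(a)\setminus E$. Define $\mathcal R'$ in the same way. Every element of $\mathcal E_a$ induces an isomorphism $\mathcal R\to\mathcal R'$ covering an oriented diffeomorphism.

Fix normal forms at the exceptional orbits of $M$ and $M'$, using the same one at corresponding orbits. Call a germ, or an isomorphism $\mathcal R\to\mathcal R'$, \emph{straight} if near each exceptional orbit it is given by an element of the group $\cG$ of that orbit. Restricting germs to the exceptional orbits is a fibration, because the vector field of an isotopy can be cut off by an invariant function. So by Lemma~\ref{lem:linear} the straight germs form a subspace equivalent to $\mathcal E_a$.

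Given a straight isomorphism $\mathcal R\to\mathcal R'$, or a family of them, consider the germs of $\Phi$-diffeomorphisms that induce it. They form a flexible sheaf on $M(a)\setminus E$. Its stalks are contractible, as we see by applying the rescaling $s_t$ to the second factor of $\C\times\mathsf F$. By Gromov's theorem, applied relative to the punctures, $\mathcal E_a$ is equivalent to the space of straight isomorphisms.

Straight isomorphisms cover diffeomorphisms that are rotations near $E$. These diffeomorphisms form a space equivalent to \eqref{eq:B}. Each group $\cG$ is an extension of the rotation group by $\fA_a$. So the straight lifts of a given diffeomorphism are the sections, constant near $E$, of a principal $\fA_a$-bundle on the closed sphere $M(a)$. Let
\[
\nu_a\in\pi_1(\fA_a)\subset\pi_1(A)=\Lambda^*
\]
be the class of this bundle. If $\nu_a=0$, then its space of sections is equivalent to $\mathrm{Map}(\PP^1,\fA_a)\simeq\fA_a$, and \eqref{eq:stalk} holds.

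\underline{Step 3:} $\nu_a=0$. The construction of Step~2 can always be carried out over the complement of a small disc $\mathbb D\subset M(a)\setminus E$. It shows that, near $a$, the manifold $M'$ is $\Phi$-diffeomorphic to the result of regluing $\mathbb D\times\mathsf F$ into $M$ by a loop of class $\nu_a$. So for general $b$ near $a$, the Chern classes of the $A$-orbibundles $\Phi^{-1}(b)$ and $\Phi'^{-1}(b)$ differ by $\nu_a$.

By the Duistermaat--Heckman theorem, these classes are the derivatives of $\rho$ and $\rho'$. So $d(\rho'-\rho)$ equals $\nu_a$ near a tall point $a$, up to a normalizing constant. By Step~1, it vanishes near every short point. It is therefore constant on $\cP$, and either of our hypotheses makes it zero. This completes the proof of \eqref{eq:stalk}.

\underline{Step 4:} lifting $h$. Let $\Omega\subset M/K$ be the set of non-exceptional orbits over $\cP^\circ$. The set $\Phi^{-1}(\cP^\circ)$ restricts to a principal $A$-bundle on $\Omega$, and similarly for $M'$. For $W\subset\cP$ open, let $\Omega_W$ be the part of $\Omega$ over $W$. It is connected if $W$ is convex. Let $\mathcal L(W)$ be the space of isomorphisms of these topological $A$-bundles over $\Omega_W$ that cover $h$.

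By the covering homotopy property, there is a map $\cF_a\to\mathcal L_a$, well defined up to homotopy and compatible with $\fA_a\subset A$. By \eqref{eq:stalk}, and because $A$ is connected, its image lies in a single component. These components form a subsheaf of $\mathcal L$. It is a torsor under $\mathcal C/\Lambda^*$, where $\mathcal C(W)$ is the space of continuous maps $\Omega_W\to\operatorname{Lie}A$. The sheaf $\mathcal C$ is fine, so
\[
H^1(\cP,\mathcal C/\Lambda^*)=H^2(\cP,\Lambda^*)=0.
\]
Thus the torsor has a global section $\tilde h$.

\underline{Step 5:} conclusion. Let $\tilde{\mathcal B}$ be the sheaf of triples $(J_1,h_1,\tilde h_1)$, where $\tilde h_1$ lifts $h_1$ to the $A$-bundles. Let $\tilde\cF$ be the homotopy fiber of $\mathcal E\to\tilde{\mathcal B}$ over $(J,h,\tilde h)$. Each component of $\mathcal L_a$ is equivalent to $A$. So $\tilde\cF_a$ is equivalent to the homotopy fiber of $\fA_a\to A$, which is the group
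\[
\{\xi\in\operatorname{Lie}A:\la\sigma,\xi\ra\in\Z\text{ for all }\sigma\in\Sigma_a\}.
\]
An element $\xi$ of this group acts on $\tilde\cF$ near $a$. It composes $g$ with $\exp\xi$, and it composes the homotopy of lifts with the path $\exp t\xi$. The components of this group are contractible, and its group of components is $\Z^{\Sigma_a}$.

Hence the sheaf $\pi_0\tilde\cF$ is a torsor under $\bigoplus_\sigma\Z_{\cP_\sigma}$. By Lemma~\ref{lem:roots}, each $\cP_\sigma$ is closed and convex, so this torsor has a section. The section picks out a flexible subsheaf of $\tilde\cF$ with contractible stalks. By Gromov's theorem this subsheaf has a global section, and therefore so does $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A homotopy of paintings extends to an isotopy of $\cP\times\PP^1$ over $\cP$. Indeed, by \eqref{eq:cones} the condition of being a painting is open, so we may make the homotopy smooth in time. Its velocity extends, by a partition of unity, to vector fields on $\PP^1$ that depend continuously on the point of $\cP$. Their flow is the isotopy. So equivalent paintings give an isomorphism $h$ as in Proposition~\ref{prop:strong}, and (a) follows.

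For (b), use the painting to embed $\cS$ in $\cP\times\PP^1$. A \emph{realization} over a convex open set $W\subset\cP$ is a framed complexity one space with the given invariants over $W$, together with an oriented trivialization of $Q_J$ that carries its skeleton isomorphically onto $\cS|_W$. By \eqref{eq:cones}, any two paintings are homotopic over a small neighborhood of a point. So realizations exist locally.

Suppose that we have realizations over $W_1$ and $W_2$, and that $W_1\cup W_2$ is convex. Over $W_1\cap W_2$, Proposition~\ref{prop:strong} gives an isomorphism of the two spaces, and a homotopy between their framings and trivializations. We glue the spaces by the isomorphism. We glue the framings and trivializations by evaluating the homotopy at a cutoff function. The result is a realization over $W_1\cup W_2$.

Now cover $\cP$ by a fine grid of slightly enlarged boxes. Glue the boxes into rows, the rows into layers, and so on. All the sets that occur are convex, so we obtain a realization over $\cP$.
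\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A space that is not tall has genus zero, and its lattice is that of any short local model. Isomorphic spaces clearly have equivalent paintings. So (a) follows from Theorem~\ref{thm:general}(a). For (b), apply Theorem~\ref{thm:general}(b) to the invariants of $M$.
\end{proof}

\section{Manifolds with the same tall part}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. The idea is to find a skeleton containing a $2$-sphere, an open piece of which lies over the short locus.

Let $G=\SL(2)\times\Gm^2$ act on $Z=\PP^1\times\PP^1\times\PP^2$, where $\SL(2)$ acts diagonally on the first two factors and $\Gm^2$ is the torus of $\PP^2$. Let $u_1$ and $u_2$ be the $B$-eigensections of $\cO(1,0,0)$ and $\cO(0,1,0)$. Let $d$ be the equation of the diagonal in $\PP^1\times\PP^1$, and let $w$ be the product of the three coordinates on $\PP^2$. We linearize so that $d$ and $w$ are invariant.

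Let $X$ be the projective completion of the line bundle $\cO(0,-2,-3)$, with fiber coordinate $y$, and identify $Z$ with $\{y=0\}$. Then $X$ is a smooth fivefold of complexity one, and $\C(X)^B$ is generated by
\[
z=\frac{y\,w\,d\,u_2}{u_1}.
\]
For large $r$, there is an ample line bundle on $X$ that restricts to $\cO(r,r,r)$ on $Z$. It makes $X$ a Hamiltonian $K$-manifold. The momentum polytope of $Z$ is a prism $\Pi=[0,2r]\times\Theta$ over a triangle $\Theta$, and its facet $\{0\}\times\Theta$ lies in the wall of the Weyl chamber. The K\"ahler structure gives a framing, for which $z$ trivializes $Q$. The resulting painting $f_0$ takes its values among the critical values of $z$, so it is locally constant.

\begin{lemma}\label{lem:sphere}
The skeleton $\cS\subset\cP\times\PP^1$ of $X$ contains $\partial\Pi\times\{0\}$. Over a neighborhood of $\{0\}\times\Theta^\circ$ it is equal to this set. Every point of $\cP$ in the wall is short.
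\end{lemma}

\begin{proof}
If $b\in\{2r\}\times\Theta$, then $X^b$ contains the general points of $\{y=d=0\}$. If $b\in[0,2r]\times\partial\Theta$, then it contains those of a component of $\{y=w=0\}$. All these points are critical points of $z$ with value $0$.

Let $b\in\{0\}\times\Theta^\circ$. The orbit $\{wd\ne0\}\subset Z$ is closed in $X^b$, and the identity component of its stabilizer acts nontrivially on the normal line. So $b$ is short, and $X_b$ is the restriction of our line bundle to this orbit. On $X_b$, the critical locus of $z$ is $\{y=u_2=0\}$. Hence $E(X_b)=\{0\}$.

The algebra $\C[X_b]^U$ is generated by its units, by $u_1u_2/d$ and by $ywu_2^2$. The last two vanish on the critical locus. So there are no exceptional orbits over the nearby points off the wall. Since $\cS$ is closed, this proves the first two assertions.

Finally, suppose that some point in the wall is tall. We may take it to be rational, so that it is the weight of two independent eigensections of some power of the polarization. Multiplying these by other eigensections shows that the whole relative interior of that facet of $\cP$ is tall. This contradicts the previous paragraphs.
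\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Choose a closed disc $\mathbb D\subset\cS$ over $\{0\}\times\Theta^\circ$. By Lemma~\ref{lem:sphere}, its interior is open in $\cS$, and its points are alone in their fibers over $\cP$. For $k\ge1$, let $f_k\colon\cS\to\PP^1$ agree with $f_0$ outside $\mathbb D$ and have degree $k$ on $\mathbb D/\partial\mathbb D$. Then $f_k$ is a painting. By Theorem~\ref{thm:general}(b), it is realized by a compact manifold $M_k$ with the same $\cP$, $\Lambda$, $\cS$ and $\rho$ as $X$.

The paintings agree off the wall. By Theorem~\ref{thm:general}(a), the $M_k$ are isomorphic over the complement of the wall, which contains the tall locus.

On the other hand, $f_k$ sends a $2$-cycle of $\cS$ to $k$ times its multiplicity along $\mathbb D$, and the sphere $\partial\Pi\times\{0\}$ has multiplicity one. So the image of $H_2(\cS,\Z)\to H_2(\PP^1,\Z)$ has index $k$. This index depends only on the equivalence class of the painting. Hence the $M_k$ are pairwise non-isomorphic.
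\end{proof}

\end{document}
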